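\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=25mm]{geometry}

\newcommand{\C}{\mathcal C}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\Pa}{\mathcal P}
\newcommand{\PB}{\mathcal{PB}}
\newcommand{\Sy}{\mathcal S}
\newcommand{\gR}{\mathrel{\mathscr R}}
\newcommand{\gL}{\mathrel{\mathscr L}}
\newcommand{\gJ}{\mathrel{\mathscr J}}
\newcommand{\leR}{\leq_{\mathscr R}}
\newcommand{\leL}{\leq_{\mathscr L}}
\newcommand{\leJ}{\leq_{\mathscr J}}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\al}{\alpha}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\aug}{aug}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dom}{dom}

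\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\title{Ranks of ideals of sandwich semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a partial map $a:Y\to X$, the partial maps $X\to Y$ form a sandwich semigroup under the product $f\star g=fag$. Dolinka et al.\ calculated the rank (least size of a generating set) of this semigroup, and of its analogues for full maps and for injective partial maps. We calculate the rank of every ideal of every semigroup in these three families, for arbitrary sets $X$ and $Y$. For the ideals defined by a bound on image size, the answer is a closed formula. These results come from an exact formula for the rank of any finite ideal of a sandwich semigroup in any regular category, whose proof also yields a formula for the rank of an arbitrary finite semigroup. As a further application, we find the ranks of the sandwich semigroups in the partition and partial Brauer categories.

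\emph{Keywords}: Sandwich semigroups, transformation semigroups, diagram categories, ideals, rank.

MSC: 20M20; 20M50; 20M12; 20M05; 05C20.
\end{abstract}

\section*{Introduction}

If $a:Y\to X$ is a morphism in a locally small category $\C$, then the morphisms $X\to Y$ form a \emph{sandwich semigroup} $\C_{XY}^a$ under the product $f\star g=fag$. Dolinka, \DJ ur\dj ev, East, Honyam, Sangkhanan, Sanwong and Sommanee developed the theory of these semigroups in \cite{I}. In \cite{II} they calculated $\rank(\C_{XY}^a)$ for the categories $\PT$, $\T$ and $\I$ of partial, full and injective partial maps, extending work on variants in \cite{DE15}. The rank is also known for matrices over a field \cite{DE18}, and for the Brauer category, one of the six diagram categories studied in \cite{DDE}. Each of these calculations is particular to its category, and the general theory supplies only a lower bound \cite[Section 5]{I}. Ranks of ideals are found in \cite{DE15,DE18,DDE}, but these are ideals of the regular subsemigroup, which form a chain. The ideals of the sandwich semigroup itself are far more numerous.

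Here we determine the rank of \emph{every} ideal of $\PT_{XY}^a$, $\T_{XY}^a$ and $\I_{XY}^a$ (Theorem \ref{thm:main}); the rank theorems of \cite{II} for these semigroups concern the largest ideal. We deduce this from an exact formula valid in every regular category (Theorem \ref{thm:general}). The method goes back to the graphs of Graham \cite{Graham} and Houghton \cite{Houghton}, and to the formulae of Ru\v skuc \cite{Ruskuc}, Gray and Ru\v skuc \cite{GR} and Gray \cite{Gray} for ranks of Rees matrix semigroups. Those formulae treat one principal factor in isolation, whereas we must allow for the elements lying above it. We do so by orienting the graph, adding arcs for the higher elements, and applying the augmentation theorem of Eswaran and Tarjan \cite{ET}. Related graphs were used by Donoven, Mitchell and Wilson \cite{DMW} to compute maximal subsemigroups.

Section \ref{sec:prelim} solves an augmentation problem for group-labelled digraphs, and Section \ref{sec:finite} uses it to give the rank of an arbitrary finite semigroup. Section \ref{sec:general} contains the formula for sandwich semigroups. It is applied to $\PT$, $\T$ and $\I$ in Section \ref{sec:maps}, and to the partition and partial Brauer categories in Section \ref{sec:diagrams}. Section numbers in \cite{I,II,DDE} refer to the arXiv versions.

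\section{Preliminaries}\label{sec:prelim}

Maps and morphisms are composed from left to right, and ideals are two-sided and non-empty. We write $\la V\ra$ for the subsemigroup generated by $V$, with $\la\varnothing\ra=\varnothing$. For a subset $H$ of a finite group $G$, $\rank(G:H)$ is the least number of elements that, together with $H$, generate $G$ as a group. We put $\chi(P)=1$ if the statement $P$ is true, and $\chi(P)=0$ otherwise. Symmetric groups, Stirling numbers of the second kind and Bell numbers are denoted by $\Sy_k$, $S(m,k)$ and $B(m)$. For Green's relations and the Rees Theorem, see \cite{Howie}.

A \emph{source} (respectively, \emph{sink}) of a finite digraph $\Ga$ is a strong component that no arc enters (respectively, leaves). Let $\sigma(\Ga)$ be the larger of the number of sources and the number of sinks. Put $\nu(\Ga)=0$ if $\Ga$ is strongly connected, and $\nu(\Ga)=\sigma(\Ga)$ otherwise.

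\begin{thm}[Eswaran and Tarjan \cite{ET}]\label{thm:ET}
The least number of arcs whose addition makes $\Ga$ strongly connected is $\nu(\Ga)$.
\end{thm}

Let $G$ be a finite group. A \emph{$G$-graph} is a finite non-empty digraph, with loops and multiple arcs allowed, whose arcs are labelled by elements of $G$. A \emph{walk} may cross arcs in either direction. Its label is the product of the labels crossed, inverted for arcs crossed backwards, and it is \emph{directed} if no arc is crossed backwards. The labels of the closed walks at a vertex form the \emph{local group} there. Suppose $\Ga$ has $c=c(\Ga)$ connected components, and let $H_1,\ldots,H_c$ be the local groups at vertices $x_1,\ldots,x_c$, one from each component. Define
\[
\gamma(\Ga)=\min_{g_1,\ldots,g_c\in G}\rank\big(G:g_1H_1g_1^{-1}\cup\cdots\cup g_cH_cg_c^{-1}\big).
\]
Call $\Ga$ \emph{transitive} if, for all vertices $x,y$ and all $g\in G$, there is a directed walk from $x$ to $y$ labelled $g$. Let $\aug(\Ga)$ be the least number of labelled arcs whose addition makes $\Ga$ transitive.

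\begin{prop}\label{prop:aug}
We have $\aug(\Ga)=\max\big(\nu(\Ga),\,c(\Ga)-1+\gamma(\Ga)\big)$.
\end{prop}

\begin{proof}
Suppose a strongly connected $G$-graph has an arc $x\to y$ labelled $g$. There is a directed walk from $y$ to $x$, say labelled $h$, and hence one labelled $h(gh)^{|G|-1}=g^{-1}$. Thus every walk can be replaced by a directed walk with the same ends and label. It follows that a $G$-graph is transitive if and only if it is strongly connected and its local groups equal $G$.

Now add $d$ unlabelled arcs to $\Ga$ so as to make it strongly connected; this is possible precisely when $d\geq\nu(\Ga)$. Extend spanning trees of the $c$ components to a spanning tree $\Theta$, using $c-1$ of the new arcs. Given labels for the new arcs, let $g_j$ be the label of the path in $\Theta$ from $x_1$ to $x_j$. The local group at $x_1$ is generated by the groups $g_jH_jg_j^{-1}$ and the labels of the $d-c+1$ fundamental cycles, based at $x_1$, of the other new arcs. By labelling first the new arcs of $\Theta$, working away from $x_1$, and then the others, we can give $g_2,\ldots,g_c$ and these $d-c+1$ elements any prescribed values. Since we may take $g_1=1$ in the definition of $\gamma(\Ga)$, some labelling has local group $G$ if and only if $d-c+1\geq\gamma(\Ga)$.
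\end{proof}

We will also use the following observation. An added arc $x\to y$ may be replaced, without destroying transitivity, by a suitably labelled arc $x'\to y'$, provided $\Ga$ has directed walks from $x$ to $x'$ and from $y'$ to $y$. We call this \emph{moving} the arc.

Call an $\Sy_k$-graph \emph{degenerate} if $k\geq3$ and all its local groups are trivial, or if $k=4$ and all its local groups lie in the normal Klein subgroup $V_4$.

\begin{cor}\label{cor:sym}
If $\Ga$ is an $\Sy_k$-graph, then
\[
\aug(\Ga)=\begin{cases}
0&\text{if $\Ga$ is transitive}\\
\max(\sigma(\Ga),c(\Ga)+1)&\text{if $\Ga$ is degenerate}\\
\sigma(\Ga)&\text{otherwise.}
\end{cases}
\]
\end{cor}

\begin{proof}
For $k\neq4$, every non-identity element of $\Sy_k$ belongs to a generating pair, by a theorem of Piccard (see \cite{IZ}). In $\Sy_4$ the same is true of every transposition, $3$-cycle and $4$-cycle, while $\Sy_4/V_4$ is not cyclic. So $\gamma(\Ga)=2$ if $\Ga$ is degenerate, and $\gamma(\Ga)\leq1$ otherwise. Since $\sigma(\Ga)\geq c(\Ga)$, the result follows from Proposition \ref{prop:aug}.
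\end{proof}

\section{The rank of a finite semigroup}\label{sec:finite}

In this section we translate generation of a regular $\mathscr J$-class into transitivity of a $G$-graph, and obtain the rank of any finite semigroup.

Let $J$ be a regular $\mathscr J$-class of a finite semigroup $T$. By the Rees Theorem we may write $J=I\times G\times\Lambda$, where $(i,g,\lambda)(j,h,\mu)$ equals $(i,gp_{\lambda j}h,\mu)$ if $p_{\lambda j}\neq0$, and lies outside $J$ otherwise. Every row and column of the matrix $(p_{\lambda j})$ has a non-zero entry. If $u\in T$ and $x,ux\in J$, then $ux\gL x$; also, the elements of an $\mathscr R$-class of $J$ are right multiples of each other by elements of $J$. Hence, for $u\in T$ and $i\in I$, either no product $u(i,g,\lambda)$ lies in $J$, or there are $i'\in I$ and $h\in G$ such that $u(i,g,\lambda)=(i',hg,\lambda)$ for all $g,\lambda$. The dual statement holds for right multiplication.

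Let $V\sub T$ and put $U=\la V\sm J\ra$. The $G$-graph $\Ga(J,V)$ has vertex set $I\sqcup\Lambda$ and the following arcs:
\begin{itemize}
\item[(a)] $\lambda\to i$, labelled $p_{\lambda i}$, whenever $p_{\lambda i}\neq0$;
\item[(b)] $i\to\lambda$, labelled $g$, whenever $(i,g,\lambda)\in U\cup V$;
\item[(c)] $i'\to i$, labelled $h$, whenever some $u\in U$ satisfies $u(i,g,\lambda)=(i',hg,\lambda)$ for all $g,\lambda$;
\item[(d)] $\lambda\to\lambda'$, labelled $h$, whenever some $u\in U$ satisfies $(i,g,\lambda)u=(i,gh,\lambda')$ for all $i,g$.
\end{itemize}
Adjoining an element of $J$ to $V$ simply adds the corresponding arc of type (b).

\begin{lemma}\label{lem:walk}
We have $J\sub\la V\ra$ if and only if $\Ga(J,V)$ is transitive.
\end{lemma}

\begin{proof}
Every vertex in $\Lambda$ has an arc to $I$, and every vertex in $I$ has an arc from $\Lambda$. So it is enough to show that $z=(i,g,\lambda)$ lies in $\la V\ra$ if and only if there is a directed walk from $i$ to $\lambda$ labelled $g$.

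Suppose $z\in\la V\ra$. If $z\in U$, there is an arc of type (b). Otherwise $z=(u_1x_1)\cdots(u_qx_q)u_{q+1}$, with $x_j\in V\cap J$ and $u_j\in U^1$. Any subproduct containing some $x_j$ lies between $z$ and $x_j$ in the $\mathscr J$-order, and so lies in $J$. Reading the product from left to right therefore gives the required walk.

Conversely, cut such a walk at its arcs of type (a). Each piece consists of some arcs of type (c), one arc of type (b), and some arcs of type (d). It therefore represents an element of $J\cap\la V\ra$, and the product of these elements is $z$.
\end{proof}

Write $T_{>J}$ for the set of elements of $T$ lying strictly $\mathscr J$-above $J$.

\begin{thm}\label{thm:finite}
Let $T$ be a finite semigroup, and let $n_0$ be the number of non-regular $\mathscr J$-classes $J$ that are disjoint from $\la T_{>J}\ra$. Then
\[
\rank(T)=n_0+\sum_{J\text{ regular}}\max\big(\nu(\Ga_J),\,c(\Ga_J)-1+\gamma(\Ga_J)\big),\qquad\text{where }\Ga_J=\Ga(J,T_{>J}).
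\]
\end{thm}

\begin{proof}
By induction down the $\mathscr J$-order, $\Om$ generates $T$ if and only if $J\sub\la T_{>J}\cup(\Om\cap J)\ra$ for every $J$. So we may minimise $|\Om\cap J|$ for each $J$ separately.

If $J$ is regular, any arc added to $\Ga_J$ can be moved so as to run from $I$ to $\Lambda$. The minimum is then $\aug(\Ga_J)$, by Lemma \ref{lem:walk}, and Proposition \ref{prop:aug} applies. If $J$ is not regular, no product of two of its elements lies in $J$. So if $x,y\in J$ and $y=sxt$ with $s,t\in T^1$, then $s,t\in T_{>J}\cup\{1\}$. Thus $T_{>J}$ and any one element of $J$ generate all of $J$, and the minimum is $0$ or $1$ according as $\la T_{>J}\ra$ meets $J$ or not.
\end{proof}

\begin{rem}
When $T_{>J}$ is empty, $\Ga_J$ is an oriented Graham--Houghton graph and its term is $\max(|I|,|\Lambda|,c-1+\gamma)$. This is the formula of Gray and Ru\v skuc \cite{GR}.
\end{rem}

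\section{Sandwich semigroups in regular categories}\label{sec:general}

Throughout this section, $\C$ is a locally small category that is \emph{regular}: each morphism $h$ has an \emph{inverse} $h'$, satisfying $hh'h=h$ and $h'hh'=h'$. We fix $a\in\C_{YX}$ and an inverse $b$ of $a$, and write $S=\C_{XY}^a$. Section \ref{ssec:rows} describes the powers of an ideal of $S$, and Section \ref{ssec:formula} gives its rank. The good rows and columns, the monoid $W$, and the description of regular elements as an inflation of $W$ all come from \cite{I}. We include the short proofs of what we need.

\subsection{Rows, columns and powers of ideals}\label{ssec:rows}

Unless stated otherwise, Green's relations are those of $\C$. Thus $f\leR g$, $f\leL g$ and $f\leJ g$ mean that $f=gt$, $f=sg$ and $f=sgt$, respectively, for some morphisms $s,t$. The equivalence classes of $\mathscr R$, $\mathscr L$ and $\mathscr J$ on the set $S$ will be called \emph{rows}, \emph{columns} and \emph{classes}. The row of $f$ is \emph{good} if $f\leL af$, and the column of $f$ is \emph{good} if $f\leR fa$. These conditions do not depend on the representative $f$. Other rows and columns are \emph{bad}.

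\begin{lemma}\label{lem:factor}
Let $h,v,w\in S$.
\begin{itemize}
\item[(i)] If $h\leR va$ and $h\leL aw$, then $h=v\star y\star w$ for some $y\in S$ with $y\gJ h$. In particular, $h$ is regular in $S$ if and only if its row and column are both good.
\item[(ii)] If $h\leJ a$, then $h=f\star g$ for some $f\gR h$ in a good column and some $g\gL h$ in a good row.
\end{itemize}
\end{lemma}

\begin{proof}
(i). If $h=vas=taw$, take $y=sh't$. For the last assertion take $v=w=h$.

(ii). If $h=sat$, take $f=hh's$ and $g=th'h$. Then $h=fag$, so $f\leR h\leR fa$ and $g\leL h\leL ag$.
\end{proof}

Let $W$ be the quotient of $S$ by the congruence $\{(f,g):afa=aga\}$, and write $\ol f$ for the image of $f$. Then $W$ is a monoid with identity $\ol b$, and $v\star f\star w$ depends only on $v$, $\ol f$ and $w$. The element $f^\circ=b\star f\star b$ is regular in $S$, has the same image as $f$, and is $\mathscr J$-related to $afa$. If $f$ is itself regular in $S$, then $f\gJ afa$. Powers of an ideal are taken with respect to $\star$.

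\begin{lemma}\label{lem:powers}
Let $K$ be an ideal of $S$.
\begin{itemize}
\item[(i)] $K^2$ consists of those $h\leJ a$ whose row and column are both contained in $K$.
\item[(ii)] $K^3=\{h\in S:h\leJ afa\text{ for some }f\in K\}$.
\item[(iii)] If $K$ is finite and $g,h\in K^3$ are $\mathscr J$-related, then $h\leR g$ implies $h\gR g$, and $h\leL g$ implies $h\gL g$.
\end{itemize}
\end{lemma}

\begin{proof}
(i). If $h=f\star g$ with $f,g\in K$, then $hu=f\star(gu)\in K$ for all $u\in\C_{YY}$, and dually. The converse follows from Lemma \ref{lem:factor}(ii).

(ii). The forward inclusion is clear. Let $h=s(afa)t$ with $f\in K$, and let $z$ be an inverse of $afa$. Then $z=z\star f\star z\in K$ and $h=(s\star f)\star z\star(f\star t)\in K^3$.

(iii). Write $h=gu$ and $g=sht$, so that $g=s^jg(ut)^j$ for all $j$. By (ii), the elements $g(ut)^j$ lie in $K^3$, so $g(ut)^j=g(ut)^{j+p}$ for some $j,p\geq1$. Multiplying by $s^j$ gives $g=g(ut)^p\leR h$. The other statement is dual.
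\end{proof}

\subsection{The rank of a finite ideal}\label{ssec:formula}

Fix a finite ideal $K$ of $S$. By Lemma \ref{lem:powers}(ii), $K^3$ is a union of classes. For such a class $D$, put
\[
J=J_D=\{h\in D:h\text{ is regular in }S\}\qquad\text{and}\qquad N=N_D=\{f\in K:f>_{\mathscr J}D\}.
\]
By Lemma \ref{lem:factor}(ii), each row of $D$ meets a good column and each column of $D$ meets a good row. So $J$ is non-empty, and meets every good row and good column of $D$.

\begin{lemma}\label{lem:inflate}
\begin{itemize}
\item[(i)] Suppose $h=g_1\star\cdots\star g_q\in D$ and $g_j\in D$. Then $g_j$ lies in a good column if $j<q$, and $g_j\gL h$ if $j=q$. Dually, $g_j$ lies in a good row if $j>1$, and $g_j\gR h$ if $j=1$.
\item[(ii)] The set $\ol J$ is a regular $\mathscr J$-class of the semigroup $\ol K$. For a good row $R$ of $D$, the image of $R\cap J$ lies in a single $\mathscr R$-class $\widehat R$ of $\ol K$. Dually, a good column $L$ determines an $\mathscr L$-class $\widehat L$. Every element of $\widehat R\cap\widehat L$ is the image of an element of $R\cap L$.
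\end{itemize}
\end{lemma}

\begin{proof}
(i). If $j<q$, then $g_jag_{j+1}\in D$, so $g_j\gR g_jag_{j+1}\leR g_ja$ by Lemma \ref{lem:powers}(iii). If $j=q$, then $h\leL g_j$, and the same lemma applies.

(ii). Let $g,h\in J$, and let $z$ be an inverse of $h$ in $S$, noting that $z\in K$. If $g=sht$, then $g=(sh)\star z\star h\star z\star(ht)$, where $sh,ht\in K^3$. If $g=hu$, then $g=h\star z\star g$. So the elements of $J$ are regular and $\mathscr J$-related in $K$, and those in one row are $\mathscr R$-related in $K$. These properties pass to $\ol K$. Conversely, if $\ol f$ and $\ol h$ are $\mathscr J$-related in $\ol K$, then $f^\circ\gJ afa\gJ aha\gJ h$. So $f^\circ\in J$ and $\ol f\in\ol J$.

Finally, let $x\in\widehat R\cap\widehat L$, and choose $v\in R\cap J$ and $w\in L\cap J$. Since $x$ is regular, it is the image of $g=v\star y\star w$ for some $y\in K$. Then $v\gJ aga\leJ g\leJ v$, so $g\in D$, and (i) gives $g\in R\cap L$.
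\end{proof}

A row of $D$ is \emph{covered} if its elements are $\leR fa$ for some $f\in N$. A column of $D$ is \emph{covered} if its elements are $\leL af$ for some $f\in N$.

\begin{lemma}\label{lem:criterion}
Let $\Om\sub D$. Then $D\sub\la N\cup\Om\ra$ if and only if the following all hold:
\begin{itemize}
\item[(i)] $\ol J\sub\la\ol N\cup\ol{\Om\cap J}\ra$;
\item[(ii)] each uncovered row of $D$ contains an element of $\Om$ that lies in a good column;
\item[(iii)] each uncovered column of $D$ contains an element of $\Om$ that lies in a good row.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose $D\sub\la N\cup\Om\ra$. In a factorisation of an element of $J$, every factor from $\Om$ lies in $J$, by Lemma \ref{lem:inflate}(i). This gives (i). Next let $R$ be an uncovered row, choose $h\in R$ in a good column, and write $h=g_1\star\cdots\star g_q$ over $N\cup\Om$. If $g_1\in N$, then $q\geq2$ and $R$ is covered. So $g_1\in\Om$, and Lemma \ref{lem:inflate}(i) shows that $g_1$ lies in $R$ and in a good column. This gives (ii), and (iii) is dual.

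Conversely, assume (i)--(iii) and let $h\in D$. By (ii) and (iii), there are $v,w\in N\cup\Om$ with $h\leR va$ and $h\leL aw$. Lemma \ref{lem:factor}(i) gives $h=v\star y\star w$ with $y\in D$, and then $y\in J$ by Lemma \ref{lem:inflate}(i). By (i), $\ol y=\ol z$ for some $z\in\la N\cup\Om\ra$. Hence $h=v\star z\star w\in\la N\cup\Om\ra$.
\end{proof}

Let $r^+$ and $r^-$ be the numbers of uncovered good rows and uncovered bad rows of $D$, and define $\ell^+$ and $\ell^-$ likewise for columns. Form the graph $\Ga(\ol J,\ol N)$ in the semigroup $\ol K$; its vertices are the $\mathscr R$- and $\mathscr L$-classes in $\ol J$. For each uncovered good row $R$, attach a new vertex $R$ and an arc $\widehat R\to R$. For each uncovered good column $L$, attach a new vertex $L$ and an arc $L\to\widehat L$. Label these arcs $1$, call the resulting graph $\Ga_D$, and put
\[
\delta(D)=r^-+\ell^-+\aug(\Ga_D).
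\]

\begin{thm}\label{thm:general}
If $K$ is a finite ideal of a sandwich semigroup in a regular category, then
\[
\rank(K)=|K\sm K^2|+\sum_{D\sub K^3}\delta(D).
\]
\end{thm}

\begin{proof}
Every generating set contains $K\sm K^2$, and every element of $K^2\sm K^3$ is a product of two elements of $K\sm K^2$. By induction down the $\mathscr J$-order, a subset $\Om\sub K$ containing $K\sm K^2$ generates $K$ if and only if $D\sub\la N_D\cup(\Om\cap D)\ra$ for each class $D\sub K^3$. So we must show that $\delta(D)$ is the least size of a set $\Om\sub D$ satisfying Lemma \ref{lem:criterion}.

The uncovered bad rows require $r^-$ elements lying in bad rows and good columns. The uncovered bad columns require $\ell^-$ elements lying in good rows and bad columns. None of these elements plays a part in any other condition. It remains to show that $\aug(\Ga_D)$ is the least size of a set $\Om\sub J$ that meets all uncovered good rows and columns and satisfies $\ol J\sub\la\ol N\cup\ol\Om\ra$.

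Given such a set, let $h\in\Om$ have row $R$ and column $L$, and write $\ol h=(\widehat R,g,\widehat L)$. Add to $\Ga_D$ an arc labelled $g$, with tail $R$ if $R$ is uncovered and $\widehat R$ otherwise, and with head $L$ if $L$ is uncovered and $\widehat L$ otherwise. Every arc of $\Ga(\ol J,\ol N\cup\ol\Om)$ is now realised by a directed walk with the same label, and that graph is transitive by Lemma \ref{lem:walk}. Every new vertex has directed walks to and from old vertices. So the enlarged graph is transitive, and $|\Om|\geq\aug(\Ga_D)$.

Conversely, suppose $d$ added arcs make $\Ga_D$ transitive. After moving them, we may assume that each has tail $R$ or $\widehat R$ for some good row $R$, and head $L$ or $\widehat L$ for some good column $L$. If the label is $g$, Lemma \ref{lem:inflate}(ii) provides $h\in R\cap L$ with $\ol h=(\widehat R,g,\widehat L)$. Let $\Om$ consist of these elements, so that $|\Om|\leq d$. No arc of $\Ga_D$ leaves a new vertex $R$, so some added arc does, and $\Om$ meets $R$. Dually, $\Om$ meets every uncovered good column. Contracting the arcs $\widehat R\to R$ and $L\to\widehat L$ shows that $\Ga(\ol J,\ol N\cup\ol\Om)$ is transitive, and Lemma \ref{lem:walk} completes the proof.
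\end{proof}

In many cases the graph need not be examined closely.

\begin{cor}\label{cor:eval}
\begin{itemize}
\item[(i)] If $\ol J\sub\la\ol N\ra$, then $\aug(\Ga_D)=\max(r^+,\ell^+)$.
\item[(ii)] If $b\in D$, then $\ol J$ is the group of units $G$ of $W$, and $\aug(\Ga_D)=\max\big(r^+,\ell^+,\rank(G:\ol N\cap G)\big)$.
\item[(iii)] If each element of $\ol J$ is a product of idempotents of $\ol J$, then $\aug(\Ga_D)=\nu(\Ga_D)$.
\item[(iv)] If all rows and columns of $D$ are covered, then $\delta(D)$ is the least size of a set $Z\sub\ol J$ with $\ol J\sub\la\ol N\cup Z\ra$.
\end{itemize}
\end{cor}

\begin{proof}
We use Proposition \ref{prop:aug}.

(i). The old vertices form a transitive graph. So $c=1$, $\gamma=0$ and $\nu=\max(r^+,\ell^+)$.

(ii). Here $\ol K=W$ is finite, so the $\mathscr J$-class of $\ol b$ is $G$. There are two old vertices, $c=1$ and $\gamma=\rank(G:\ol N\cap G)$. If $\ol N$ meets $G$, the old vertices form a strong component. If not, then no good row or column is covered, since every factor of a unit of $W$ is a unit; in this case $\Ga_D$ is acyclic with $r^+$ sinks and $\ell^+$ sources. Either way, $\nu=\max(r^+,\ell^+)$.

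(iii). The idempotents $(i,p_{\lambda i}^{-1},\lambda)$ correspond to the arcs of type (a) crossed backwards. By Lemma \ref{lem:walk}, the arcs of type (a) therefore form a connected graph with full local group. So $c=1$ and $\gamma=0$.

(iv). Only condition (i) of Lemma \ref{lem:criterion} remains.
\end{proof}

\section{\boldmath The categories $\PT$, $\T$ and $\I$}\label{sec:maps}

Now let $\C$ be one of $\PT$, $\T$ or $\I$, where sets are non-empty in the case of $\T$. Section \ref{ssec:all} gives the rank of an arbitrary ideal of $S=\C_{XY}^a$, and Section \ref{ssec:closed} gives closed formulae for the ideals $I_k=\{f\in S:\rank(f)\leq k\}$. Here the rank of a map is the size of its image. Put
\[
m=|X|,\qquad n=|Y|,\qquad A=\im(a),\qquad\al=|A|.
\]
We use the following basic facts; cf.\ \cite{II}. The three categories are regular, and $f\leJ g$ if and only if $\rank(f)\leq\rank(g)$. So the classes are the sets $D_\mu$ of maps of rank $\mu$, where $\mu\geq\mu_0=\chi(\C=\T)$. For $f,g\in S$, we have $f\leL g$ if and only if $\im(f)\sub\im(g)$, and $f\leR g$ if and only if every kernel class of $f$ is a union of kernel classes of $g$. The row of $f$ is good if and only if $A$ meets every kernel class of $f$. The column of $f$ is good if and only if $a$ is defined and injective on $\im(f)$. Finally, $W$ may be identified with $\C_A=\C_{AA}$ via $\ol f=(fa)|_A$.

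\subsection{Arbitrary ideals}\label{ssec:all}

\begin{lemma}\label{lem:infinite}
If $K$ is an infinite ideal of $S$, then $\rank(K)=|K|$.
\end{lemma}

\begin{proof}
This is clear if $K$ is uncountable, so suppose it is countable, and let $f\in K$. If $fa$ had infinite rank, then so would $f\star b$, and $K$ would contain the uncountably many maps $(f\star b)\pi=f\star(b\pi)$, for permutations $\pi$ of $Y$. So $fa$ has finite rank. Similarly, using permutations of $X$, so does $af$. A product $f_1\star\cdots\star f_q$ with $q\geq2$ is determined by a partial map from the set of kernel classes of $f_1a$ to $\im(af_q)$. Hence every finitely generated subsemigroup of $K$ is finite.
\end{proof}

Now let $K$ be a finite ideal, and put
\[
k=\max\{\rank(afa):f\in K\}.
\]
Lemma \ref{lem:powers} gives $K^3=I_k$, and says that $K^2$ consists of the maps of rank at most $\al$ whose row and column lie in $K$. If $k>\mu_0$, then $X$ and $Y$ are finite, since $D_{\mu_0+1}\sub K$. Define $\varepsilon=0$ if $k<m$, and
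\[
\varepsilon=\chi(\C\neq\T,\ a\text{ is full},\ k\geq1)+\chi(\C\neq\I,\ a\text{ is injective},\ k\geq2)\qquad\text{if }k=m.
\]

\begin{lemma}\label{lem:lower}
We have $\sum_{\mu<k}\delta(D_\mu)=\varepsilon$.
\end{lemma}

\begin{proof}
Let $\mu_0\leq\mu<k$ and $h\in D_\mu$. By adding a point to the domain or splitting a kernel class, we find $g\in D_{\mu+1}$ with $h\leR g$. By Lemma \ref{lem:factor}(ii) we may take $g$ in a good column, and then $h\leR ga$. So every row of $D_\mu$ is covered. Likewise, by adding a point to the image, so is every column. Thus Corollary \ref{cor:eval}(iv) applies. Here $\ol J$ consists of the elements of $\C_A$ of rank $\mu$, and $\ol N$ contains those of rank $\mu+1$. Let $w\in\ol J$.

Suppose $\mu\leq\al-2$. As above, $w=gu$ for some $g\in\C_A$ of rank $\mu+1$ and some map $u$ from a subset of $\im(g)$ onto $\im(w)$. Extend $u$ by sending one point of $A\sm\im(g)$ to a point outside $\im(w)$; for $\T$, send all such points there. This writes $w$ as a product of two elements of rank $\mu+1$, so $\delta(D_\mu)=0$.

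Suppose $\mu=\al-1$ and $A\neq X$. Extend $wb$ by sending one point of $X\sm A$ (for $\T$, all of them) to a point of $Y$ outside $\im(wb)$. The resulting map $f$ has rank $\al$ and $\ol f=w$, so again $\delta(D_\mu)=0$.

Finally, suppose $\mu=\al-1$ and $A=X$, so that $k=m$. Then $N$ is the set of full injections $X\to Y$, and $\ol N=Na$ contains $\Sy_A$. The set $\ol J$ is a union of at most two double cosets of $\Sy_A$. One consists of injective non-full maps, and occurs if $\C\neq\T$. The other consists of full non-injective maps, and occurs if $\C\neq\I$ and $\al\geq2$. If $a$ is not full, then $\ol N$ meets the first. If $a$ is full, then $\ol N$ and the second double coset generate only full maps, so one element of the first must be added. In the same way, one element of the second, when it occurs, must be added precisely when $a$ is injective. So $\delta(D_\mu)=\varepsilon$.
\end{proof}

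From now on $N$, $r^\pm$, $\ell^\pm$ and $\Ga=\Ga_{D_k}$ refer to the class $D_k$, so that $N=K\sm I_k$. No element of $\ol K$ has rank above $k$, so $\Ga$ has no arcs of type (c) or (d), and may be described directly. Its old vertices are the kernels $\pi$ of the rank $k$ elements of $\C_A$, and the $k$-subsets $C$ of $A$. Its arcs are as follows:
\begin{itemize}
\item $C\to\pi$ whenever $C$ is a cross-section of $\pi$;
\item $\ker(\ol f)\to\im(\ol f)$ for each $f\in N$ with $\rank(\ol f)=k$;
\item one pendant arc for each uncovered good row and each uncovered good column.
\end{itemize}
Once the classes of each $\pi$ and the points of each $C$ are numbered, an arc of either of the first two kinds is labelled by the element of $\Sy_k$ that it induces.

\begin{thm}\label{thm:main}
Let $X$ and $Y$ be arbitrary sets, and let $K$ be an ideal of $\PT_{XY}^a$, $\T_{XY}^a$ or $\I_{XY}^a$. If $K$ is infinite, then $\rank(K)=|K|$. If $K$ is finite, then
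\[
\rank(K)=|K\sm K^2|+r^-+\ell^-+\varepsilon+\tau,\qquad\text{where}\quad
\tau=\begin{cases}
0&\text{if $\Ga$ is transitive}\\
\max(\sigma(\Ga),c(\Ga)+1)&\text{if $\Ga$ is degenerate}\\
\sigma(\Ga)&\text{otherwise.}
\end{cases}
\]
Moreover:
\begin{itemize}
\item[(i)] if $k<\al$ and $\C\neq\I$, then the labels are irrelevant, and $\tau=\nu(\Ga)$;
\item[(ii)] if $k=\al$, then $\tau=\max\big(r^+,\ell^+,\rank(\Sy_A:\ol N\cap\Sy_A)\big)$.
\end{itemize}
\end{thm}

\begin{proof}
The main assertions follow from Lemmas \ref{lem:infinite} and \ref{lem:lower}, Theorem \ref{thm:general} and Corollary \ref{cor:sym}. Part (ii) is Corollary \ref{cor:eval}(ii). Part (i) follows from Corollary \ref{cor:eval}(iii), since every element of $\T_A$ or $\PT_A$ of rank $k<\al$ is a product of idempotents of rank $k$. This is trivial for $k=\mu_0$; otherwise $A$ is finite, and it is proved in \cite{HM,Garba}.
\end{proof}

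\begin{rem}
The term $\tau$ is not determined by $r^+$ and $\ell^+$, even in case (i). Take $\C=\T$, $2\leq k<\al$, $X=A\cup\{x\}$ and $Y=A\times\{0,1\}$, with $A$ finite and $a$ the projection. For a regular $z\in D_k$, let $\tilde z$ be obtained by changing the second coordinate of $xz$. Then $\tilde z$ has rank $k+1$, $\tilde za=za$ and $a\tilde z=az$. So $I_k\cup\{\tilde z:z\in Z\}$ is an ideal for any set $Z$ of regular elements of $D_k$. Taking all of them gives $r^+=\ell^+=\tau=0$. Now fix a $k$-subset $C$ of $A$, and omit those $z$ for which $C$ is a cross-section of $\ker(\ol z)$ and $\im(\ol z)\neq C$. We still have $r^+=\ell^+=0$, but no other $k$-subset can be reached from $C$, so $\tau>0$.
\end{rem}

\subsection{\boldmath The ideals $I_k$}\label{ssec:closed}

Let $X$ and $Y$ be finite, and let $\lambda_1,\ldots,\lambda_\al$ be the sizes of the kernel classes of $a$. The class $D_k$ has $\binom nk$ columns, of which
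\[
\kappa_k=\sum_{i_1<\cdots<i_k}\lambda_{i_1}\cdots\lambda_{i_k}
\]
are good. It has $\rho_k$ rows, of which $\rho_k^+$ are good, where these numbers are as follows \cite{II}:
\[
\begin{array}{c|c|c}
\C&\rho_k&\rho_k^+\\ \hline
\PT&S(m+1,k+1)&(k+1)^{m-\al}S(\al+1,k+1)\\
\T&S(m,k)&k^{m-\al}S(\al,k)\\
\I&\binom mk&\binom\al k
\end{array}
\]

\begin{thm}\label{thm:Ik}
\begin{itemize}
\item[(i)] If $\mu_0\leq k\leq\al$, then
\[
\rank(I_k)=\rho_k+\binom nk-\min(\rho_k^+,\kappa_k)+\varepsilon+\eta,
\]
where $\eta=1$ if $k\geq3$ and either $\C=\I$ or $\rho_k^+=\kappa_k=1$, and $\eta=0$ otherwise.
\item[(ii)] If $k>\al$, then $\rank(I_k)=\rank(S)-|S\sm I_k|$, where $\rank(S)$ is as given in \cite{II}.
\end{itemize}
\end{thm}

\begin{proof}
(i). For $K=I_k$ we have $K=K^2$ and $N=\varnothing$, so nothing is covered. It therefore suffices to show that $\tau=\max(\rho_k^+,\kappa_k)+\eta$. The graph $\Ga$ is acyclic, with $\rho_k^+$ sinks and $\kappa_k$ sources. If $\C=\I$, it is a disjoint union of $\binom\al k$ paths, and so is degenerate precisely when $k\geq3$. If $\C\neq\I$, use parts (i) and (ii) of Theorem \ref{thm:main}, noting that $\kappa_k>1$ when $0<k<\al$.

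(ii). We have $I_k^2=I_k^3=I_\al$. So in the formula of Theorem \ref{thm:main}, every term but the first depends only on the sets $Na$ and $aN$, where $N=I_k\sm I_\al$. We claim that these sets do not depend on $k$. Let $\rank(f)>\al+1$. Then $\im(f)$ contains a point outside $\dom(a)$, or two points with the same image under $a$. Deleting the former or identifying the latter lowers the rank of $f$ by one and leaves $fa$ unchanged. Also, $\im(f)$ contains a point outside $\im(af)$. Removing its preimage from the domain (for $\T$, redirecting it to another point of the image) lowers the rank by one and leaves $af$ unchanged. This proves the claim, and the result follows on comparing $I_k$ with $S$.
\end{proof}

\begin{rem}
When $a$ is full and injective, or is surjective, $S$ is isomorphic to a semigroup of transformations with restricted range or kernel, respectively \cite{II}. So the theorems above apply to all ideals of those semigroups. For example, take $\C=\T$ and $2\leq k\leq\al$, with $a$ not bijective. Then $\rank(I_k)=S(m,k)$ if $a$ is injective, and $\rank(I_k)=\binom nk+\max(0,S(\al,k)-\kappa_k)$ if $a$ is surjective.
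\end{rem}

\begin{rem}
Taking $k=\al=\min(m,n)$ recovers the corresponding formulae of \cite{II}, with one correction. If $\C=\PT$, $\al=m=1<n$ and $a$ is injective, then $\rank(S)=n$, rather than the value $n+1$ stated in \cite[Section 2.6]{II}. Indeed, $S$ has $n$ non-empty maps, and the empty map is a product of two of them.
\end{rem}

\section{\boldmath The categories $\Pa$ and $\PB$}\label{sec:diagrams}

We finish by calculating the ranks of the sandwich semigroups in the partition category $\Pa$ and the partial Brauer category $\PB$. After fixing notation, we treat the two categories in turn.

\subsection{Notation}

Let $\C$ be $\Pa$ or $\PB$. An element of $\Pa_{mn}$ is a partition of a set of $m$ upper and $n$ lower points, and it lies in $\PB_{mn}$ if all its blocks have size at most $2$. Products are formed by stacking diagrams and taking connected components. A \emph{transversal} is a block containing both upper and lower points, and the \emph{rank} is the number of transversals. The \emph{kernel} is the induced equivalence on the upper points, and the \emph{domain} is the set of upper points in transversals. Call a partition \emph{full} if it has no upper non-transversal, and \emph{injective} if its kernel is trivial. The duals of these notions, under the reflection $f\mapsto f^*$, are \emph{cofull} and \emph{coinjective}.

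We use the following facts from \cite[Section 4]{DDE}. Both categories are regular, and $f\leJ g$ if and only if $\rank(f)\leq\rank(g)$. For $f,g$ with the same upper points, $f\leR g$ if and only if $\ker(f)\supseteq\ker(g)$ and every upper non-transversal of $g$ is a block of $f$. Thus a row of the class $D_\mu$ of rank $\mu$ is a partition of the upper points with $\mu$ \emph{marked} blocks. In $\PB$, marked blocks are singletons and all blocks have size at most $2$. Write $\rho(m,\mu)$ for the number of such rows on $m$ points. This is $\sum_jS(m,j)\binom j\mu$ for $\Pa$, and is $\binom m\mu$ times the number of partitions of an $(m-\mu)$-set into blocks of size at most $2$ for $\PB$.

Let $S=\C_{mn}^a$. Its elements are partitions of $X\sqcup Y$, where $|X|=m$ and $|Y|=n$; when we specify one, all unmentioned points are singletons. Let $a$ have rank $\al$ and transversals $P_j\cup Q_j$, where $P_j\sub Y$ and $Q_j\sub X$, and choose $y_j\in P_j$ and $x_j\in Q_j$. Cutting the transversals gives $a=pq$, with $p\in\C_{n\al}$, $q\in\C_{\al m}$ and $p^*p=qq^*=1$. So we may identify $W$ with $\C_\al$ via $\ol f=qfp$.

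The monoid $\Pa_\al$ is generated by $\Sy_\al$, $e_1$ and $e_2$, and $\PB_\al$ by $\Sy_\al$, $e_1$ and $e_3$; see \cite{HR,DEG}. Here $e_1$ has blocks $\{1\},\{1'\}$, $e_2$ has the block $\{1,2,1',2'\}$, $e_3$ has blocks $\{1,2\},\{1',2'\}$, and all remaining blocks have the form $\{j,j'\}$. The generator $e_1$ is omitted if $\al=0$, and $e_2,e_3$ are omitted if $\al\leq1$.

By reflection we may assume that $m\leq n$. If $\al=m=n$, then $S$ is isomorphic to the monoid $\C_n$, so we assume that $\al<n$. Theorem \ref{thm:general} gives
\[
\rank(S)=M+\sum_{\mu=0}^\al\delta(D_\mu),\qquad\text{where}\quad M=\sum_{\mu=\al+1}^m\mu!\,\rho(m,\mu)\rho(n,\mu).
\]
For the class $D_\mu$, the set $N$ consists of all elements of rank above $\mu$, and $\ol J$ consists of the elements of $\C_\al$ of rank $\mu$.

\begin{lemma}\label{lem:images}
Suppose $\al<m$ and $\mu\leq\al$. Then $\ol J\sub\la\ol N\ra$ for the class $D_\mu$, provided either
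\begin{itemize}
\item[(i)] $a$ has a non-transversal block, or
\item[(ii)] $\mu<\al$ and $\al\geq2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w\in\C_\al$ have rank $\mu$. Choose $x\in X\sm\{x_1,\ldots,x_\al\}$ and $y\in Y\sm\{y_1,\ldots,y_\al\}$. Copy $w$ onto the points $x_j,y_j$ and add the block $\{x,y\}$, to obtain $f\in D_{\mu+1}$. In case (i) we may take $x$ or $y$ in a non-transversal of $a$, and then $\ol f=w$.

Otherwise $x\in Q_i$ and $y\in P_j$ for some $i,j$, and $\ol f=w$ whenever $i$ and $j'$ lie in one block of $w$. In case (ii) we have $\Sy_\al\sub\ol N$. If $\mu\geq1$, we can put $i$ and $j'$ in one block by multiplying $w$ by permutations. If $\mu=0$, then $\ol N$ contains all elements of positive rank. These generate $\C_\al$, since here $\C=\Pa$ and $\al\geq2$.
\end{proof}

\subsection{The partition category}

\begin{lemma}\label{lem:coverP}
Let $\C=\Pa$. All rows of $D_\mu$ are covered if $\mu<\al$. If $\al<\min(m,n)$, then a row of $D_\al$ is uncovered if and only if either
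\begin{itemize}
\item[(i)] $a$ is injective and the row has no unmarked block, or
\item[(ii)] $a$ is full and all marked blocks of the row are singletons.
\end{itemize}
The dual statements hold for columns.
\end{lemma}

\begin{proof}
If $\mu<\al$, we obtain a higher row of rank $\mu+1$ by marking an unmarked block or splitting a marked one, and Lemma \ref{lem:factor}(ii) applies. A row of $D_\al$ is covered if and only if it has the same kernel and domain as $fa$ for some $f$ of rank above $\al$. If $a$ is injective, then $\ker(fa)=\ker(f)$ has more than $\al$ classes. If $a$ is full, then $\dom(fa)=\dom(f)$ has more than $\al$ points. So the rows in (i) and (ii) are uncovered.

Now take a row with marked blocks $E_1,\ldots,E_\al$, and start from its element with transversals $E_j\cup\{y_j\}$. If there is an unmarked block and $a$ is not full, add to that block a point from an upper non-transversal of $a$. Suppose instead that some marked block is not a singleton and $a$ is not injective. Choose distinct $y,z\in Y$ in one block of $a$. After renumbering, $|E_1|\geq2$, and $y=y_1$ if that block of $a$ is a transversal. Split $E_1$ into non-empty parts $E',E''$, and replace $E_1\cup\{y_1\}$ by $E'\cup\{y_1,y\}$ and $E''\cup\{z\}$. Either construction gives an element of rank $\al+1$ covering the row. Since $\al<m$, every row has an unmarked block or a non-singleton marked block. Since $\al<n$, $a$ is not both full and injective. So one of the constructions applies unless (i) or (ii) holds.
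\end{proof}

For $\al<m$, the numbers of uncovered rows and columns of $D_\al$ are therefore
\[
r=\begin{cases}S(m,\al)&\text{if $a$ is injective}\\ \binom m\al B(m-\al)&\text{if $a$ is full}\\0&\text{otherwise,}\end{cases}
\qquad
\ell=\begin{cases}S(n,\al)&\text{if $a$ is coinjective}\\ \binom n\al B(n-\al)&\text{if $a$ is cofull}\\0&\text{otherwise.}\end{cases}
\]
We also define
\[
\zeta=\begin{cases}
\al^{m-\al}&\text{if $a$ is injective and coinjective}\\
1&\text{if $a$ is injective and cofull, or full and coinjective}\\
\min\big(\prod_j|Q_j|B(|Q_j|-1),\ \prod_j|P_j|B(|P_j|-1)\big)&\text{if $a$ is full and cofull}\\
0&\text{otherwise.}
\end{cases}
\]

\begin{thm}\label{thm:P}
\begin{itemize}
\item[(i)] If $\al<m\leq n$, then $\rank(\Pa_{mn}^a)=M+r+\ell-\zeta+\chi(a\text{ has only one block})$.
\item[(ii)] If $\al=m<n$, then $\rank(\Pa_{mn}^a)=\rho(n,\al)+\chi(a\text{ is full},\ \al\geq1)+\chi(a\text{ is injective},\ \al\geq2)$.
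\end{itemize}
\end{thm}

\begin{proof}
(i). A row of $D_\al$ is good if and only if, in the join of its partition with the partition of $X$ induced by $a$, there are $\al$ classes each containing one marked block and one $Q_j$. We count the uncovered good rows in the four relevant cases.
\begin{itemize}
\item If $a$ is injective and coinjective, they are the partitions into $\al$ blocks that separate the $x_j$. So $r^+=\al^{m-\al}$.
\item If $a$ is injective and cofull, the only one is $\{Q_1,\ldots,Q_\al\}$. So $r^+=1$.
\item If $a$ is full and coinjective, the marked blocks must be the $\{x_j\}$. So $r^+=B(m-\al)\geq1$.
\item If $a$ is full and cofull, they are the refinements of $\{Q_1,\ldots,Q_\al\}$ with one marked singleton in each $Q_j$. So $r^+=\prod_j|Q_j|B(|Q_j|-1)\geq2$.
\end{itemize}
With the dual counts, this gives $\min(r^+,\ell^+)=\zeta$. If $a$ has a non-transversal, then $\ol N$ generates $\Sy_\al$ by Lemma \ref{lem:images}; otherwise $r^+\geq2$. So Corollary \ref{cor:eval}(ii) gives $\delta(D_\al)=r^-+\ell^-+\max(r^+,\ell^+)=r+\ell-\zeta$.

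For $\mu<\al$, Lemmas \ref{lem:images} and \ref{lem:coverP} give $\delta(D_\mu)=0$, unless $\al=1$ and $a$ has no non-transversal. In that case $a$ is a single block, $\ol N=\{1\}$ for the class $D_0$, and $\delta(D_0)=1$.

(ii). The class $D_\al$ has one row and $\rho(n,\al)$ columns, none of them covered. The column with marked blocks $\{y_j\}$ and all other blocks singletons is good. If $\al\geq1$, we obtain a second good column by adding a further point $y$ to one marked block, namely to $\{y_j\}$ if $y\in P_j$. So Corollary \ref{cor:eval}(ii) gives $\delta(D_\al)=\rho(n,\al)$.

For $\mu<\al$ we use Corollary \ref{cor:eval}(iv). If $\mu\leq\al-2$, then $\ol N$ contains a generating set of $\Pa_\al$, so $\delta(D_\mu)=0$. Let $\mu=\al-1$, so that $N=D_\al$ and $\Sy_\al\sub\ol N$. If $y$ lies in an upper non-transversal of $a$, then the element with blocks $\{x_1,y\}$ and $\{x_j,y_j\}$, for $j>1$, has image $e_1$. If $\al\geq2$ and $a$ is not injective, choose $y,z$ as in the proof of Lemma \ref{lem:coverP}. The element with blocks $\{x_1,y_1,y\}$, $\{x_2,y_2,z\}$ and $\{x_j,y_j\}$, for $j>2$, then has image $e_2$. On the other hand, every element of $D_\al$ is full and injective. So if $a$ is full, or injective, then so is every element of $\la\ol N\ra$, and the generator $e_1$, or $e_2$, respectively, is missing. At most one is missing, and adding it suffices.
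\end{proof}

\subsection{The partial Brauer category}

Let $\omega(m,\mu)$ be the number of rows of rank $\mu$ on $m$ points that have no unmarked singleton. This is $\binom m\mu(m-\mu-1)!!$ if $0\leq\mu\leq m$ and $m-\mu$ is even, where $(-1)!!=1$, and is $0$ otherwise.

\begin{lemma}\label{lem:coverPB}
Let $\C=\PB$, $\mu\leq\al$ and $\mu<\min(m,n)$. A row of $D_\mu$ is uncovered if and only if $a$ is injective, $\mu\geq\al-1$, and the row has no unmarked singleton. The dual statement holds for columns.
\end{lemma}

\begin{proof}
Start from the element of the row that joins the marked points to $y_1,\ldots,y_\mu$ and has all other lower points singletons. If there is an unmarked singleton, join it to any unused point of $Y$. Otherwise there is an unmarked pair. Replace it by two transversals, ending at the points of an upper pair of $a$ if $a$ is not injective, or at $y_{\mu+1}$ and $y_{\mu+2}$ if $\mu\leq\al-2$. In each case the new element covers the row.

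Conversely, suppose the three conditions hold and $f$ covers the row. Then $fa$, and hence $f$, has no upper singleton block. So $\rank(f)\equiv m\equiv\mu\pmod2$, whence $\rank(f)\geq\mu+2>\al$. Some transversal of $f$ therefore ends outside $\dom(a)$. As $a$ is injective, this produces an upper singleton block of $fa$, a contradiction.
\end{proof}

\begin{thm}\label{thm:PB}
Put $\theta=\chi(a\text{ is injective})$ and $\theta'=\chi(a\text{ is coinjective})$.
\begin{itemize}
\item[(i)] If $\al<m\leq n$, then
\[
\rank(\PB_{mn}^a)=M+\sum_{\mu=\max(0,\al-1)}^\al\Big(\theta\,\omega(m,\mu)+\theta'\omega(n,\mu)-\theta\theta'\tbinom\al\mu\min\big(\omega(m-\mu,0),\omega(n-\mu,0)\big)\Big).
\]
\item[(ii)] If $\al=m<n$, then
\[
\rank(\PB_{mn}^a)=\rho(n,\al)+\omega(n,\al-1)+\chi(n=\al+1,\ \al\geq3)+\theta\,\chi(\al\geq2).
\]
\end{itemize}
\end{thm}

\begin{proof}
(i). Here $a$ has a non-transversal. By Lemma \ref{lem:images} and Corollary \ref{cor:eval}(i), $\delta(D_\mu)$ is the number of uncovered rows and columns of $D_\mu$, less $\min(r^+,\ell^+)$. The uncovered rows and columns are given by Lemma \ref{lem:coverPB}, and both occur only if $\theta=\theta'=1$. In that case a row is good if and only if its marked points are among the $x_j$. So $r^+=\binom\al\mu\omega(m-\mu,0)$ for $\mu\geq\al-1$, and dually for $\ell^+$.

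(ii). The class $D_\al$ has one row and $\rho(n,\al)$ columns, none of them covered. If $n=\al+1$, exactly one column is good. If $n\geq\al+2$, at least two are, since any column with marked points $y_1,\ldots,y_\al$ is good. So Corollary \ref{cor:eval}(ii) gives $\delta(D_\al)=\rho(n,\al)+\chi(n=\al+1,\ \al\geq3)$.

Let $\mu<\al$. By Lemma \ref{lem:coverPB}, all rows of $D_\mu$ are covered. As $a$ is coinjective, there are $\omega(n,\al-1)$ uncovered columns if $\mu=\al-1$, and none otherwise. Since $a$ is not full, $e_1$ is the image of an element of $D_\al$, as in the proof of Theorem \ref{thm:P}. Its double coset contains all elements of $\PB_\al$ of rank $\al-1$, so Corollary \ref{cor:eval}(i) gives $\delta(D_{\al-1})=\omega(n,\al-1)$.

Next let $\mu=\al-2$. If $a$ has an upper block $\{y,z\}$, then the element with blocks $\{x_1,y\}$, $\{x_2,z\}$, $\{y_1,y_2\}$ and $\{x_j,y_j\}$, for $j>2$, has rank $\al$ and image $e_3$. If $a$ is injective, then so is every element of $\la\ol N\ra$, because every element of rank at least $m-1$ is injective. In this case one further generator is needed, and $e_3$ suffices. So $\delta(D_{\al-2})=\theta$. Finally, for $\mu<\al-2$ the set $\ol N$ generates $\PB_\al$, and $\delta(D_\mu)=0$.
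\end{proof}

\begin{rem}
Together with the result of \cite{DDE} for the Brauer category, this gives the rank of the sandwich semigroups in all three non-planar categories studied there. Theorem \ref{thm:general} applies equally to the planar partition, Motzkin and Temperley--Lieb categories, but we have not obtained closed formulae for its terms in those cases.
\end{rem}

\end{document}
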